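\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{thmBagain}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\E}{\mathcal{E}^{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of completeness for the $L^{1}$ geometry of potentials with prescribed singularities}
\author{Claude}
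\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,\omega)$ be a compact K\"ahler manifold and let $\A$ be a totally ordered family of model type envelopes of positive mass. Trusiani proved that the relative finite energy classes $\E(X,\omega,\psi)$, $\psi\in\Ab$, with their $L^{1}$ distances, fit together isometrically into a complete metric space $(X_{\A},d_{\A})$. We give a short proof of this theorem, for the same distance $d_{\A}$, including the completeness of each class.

One inequality between Monge--Amp\`ere measures of envelopes gives the triangle inequality, the contraction property of the projections, and a Lipschitz bound in terms of the mass. The rest is a metric argument, in which each chain is compared with its vertex of least entropy.
\end{abstract}

\section{Introduction}
Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$, and let $\Hk$ be its space of K\"ahler potentials. Darvas \cite{Dar15} identified the completion of $\Hk$ for the $L^{1}$ Finsler metric with the finite energy class $\E(X,\omega)$. He also expressed the distance through the Monge--Amp\`ere energy and the rooftop envelope $P_{\omega}(u,v)$, the largest $\omega$-psh function below $u$ and $v$.

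Both objects make sense when the singularities are prescribed. Let $\M$ be the set of model type envelopes, and let $\M^{+}$ consist of those with positive non-pluripolar mass $V_{\psi}$ (see section \ref{sec:prelim}). To each $\psi\in\M^{+}$, Darvas, Di Nezza and Lu \cite{DDL18a} attached an energy $E_{\psi}$ and a finite energy class $\E(X,\omega,\psi)$. On this class put
$$
d(u,v):=E_{\psi}(u)+E_{\psi}(v)-2E_{\psi}\big(P_{\omega}(u,v)\big).
$$

\begin{theorem}[\cite{Tru22}, \cite{Xia19}]\label{thmA}
For every $\psi\in\M^{+}$, the function $d$ is a complete distance on $\E(X,\omega,\psi)$.
\end{theorem}

The main theorem of \cite{Tru22} allows $\psi$ to move. Given a totally ordered set $\A\subset\M^{+}$ with $L^{1}$-closure $\Ab$, let
$$
X_{\A}:=\bigsqcup_{\psi\in\Ab}\E(X,\omega,\psi),
$$
where $\E(X,\omega,\psi)$ stands for a single point if $V_{\psi}=0$. Trusiani considers the subset $Y_{\A}$ obtained by projecting potentials of finite entropy to the levels $\psi\in\A$. On it he defines $d_{\A}$ as an infimum of lengths of chains (Definition \ref{defn:dA}).

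\begin{theorem}[\cite{Tru22}]\label{thmB}
For every totally ordered $\A\subset\M^{+}$, the function $d_{\A}$ is a distance on $Y_{\A}$, with completion $X_{\A}$. The resulting complete distance on $X_{\A}$ agrees with $d$ on $\E(X,\omega,\psi)$ for each $\psi\in\Ab$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem \ref{thmB}, proving Theorem \ref{thmA} on the way. It rests on two observations.

The first is analytic. Let $P_{\psi}f$ be the largest $\omega$-psh function which lies below an obstacle $f$ and is at least as singular as $\psi$. For bounded obstacles,
\begin{equation}\label{eq:intro}
\one_{\{f'=f\}}\,\MA(P_{\psi'}f')\leq\MA(P_{\psi}f)\qquad\text{if }\psi'\leq\psi\text{ and }f'\leq f.
\end{equation}
We integrate this along segments of obstacles. The case $\psi'=\psi$ shows that $d$ is finite and satisfies the triangle inequality. The case $f'=f$ gives, for bounded $\omega$-psh functions $a,b$,
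\begin{equation}\label{eq:introLip}
0\leq d(P_{\psi}a,P_{\psi}b)-d(P_{\psi'}a,P_{\psi'}b)\leq2(V_{\psi}-V_{\psi'})\sup_{X}|a-b|.
\end{equation}
This contains both the contraction property and the continuity in $\psi$.

The second is metric. In a chain, pick a vertex of least entropy and lift it to a potential $\varphi\in\E(X,\omega)$. Along each edge, the distance to the projection of $\varphi$ changes by at most the length of that edge (Lemma \ref{lem:chain}). For finite chains this shows that $d_{\A}$ extends $d$. For infinite chains it identifies the completion.

\subsection{Related Works}
Theorem \ref{thmA} was obtained independently by Trusiani \cite{Tru22} and Xia \cite{Xia19}, after the case of minimal singularities in \cite{Dar15,DDL18b}. A recent account is \cite[\S4.3]{Xia26}, where completeness is reduced to monotone sequences. We keep Darvas's device of replacing a Cauchy sequence by rooftop envelopes of its tails.

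The only earlier proof of Theorem \ref{thmB} that we know is the original one, on which \cite{Tru23} builds. The distance $d_{\A}$ and the identification of the completion with $X_{\A}$ are Trusiani's. The proofs differ as follows.
\begin{itemize}
\item Estimate \eqref{eq:introLip} replaces the auxiliary distance used for contraction in \cite[Proposition 4.3]{Tru22}. It also replaces the uniform comparison of capacities and the convergence theorems with moving singularities used for continuity in \cite[Lemma 2.8, Proposition 2.7, Lemma 4.6]{Tru22}.
\item Lemma \ref{lem:chain} replaces the six-step induction of \cite[\S4.3]{Tru22}. The last step of that induction already tests against a vertex of least entropy, once the chain has been brought to a special form. Our point is that no such preparation is needed.
\item The same lemma replaces the two separate completeness arguments, for increasing and for decreasing singularity types, of \cite[\S4.2]{Tru22}.
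\item For Theorem \ref{thmA} we need neither the comparison of $d$ with $\int_{X}|u-v|(\MA(u)+\MA(v))$ nor the uniform truncation estimate for increasing sequences \cite[Propositions 3.6 and 3.8]{Tru22}.
\end{itemize}

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the background and proves \eqref{eq:intro}. Theorem \ref{thmA} is proved in section \ref{sec:A} and Theorem \ref{thmB} in section \ref{sec:B}. Beyond classical pluripotential theory we quote only Theorems \ref{thm:basic} and \ref{thm:energy}, on non-pluripolar measures and on the energy for one fixed $\psi$, and Theorem \ref{thm:entropy}, on which the definition of $d_{\A}$ is based. No result of \cite{Tru22} is used.

\section{Preliminaries}\label{sec:prelim}
For $u,v\in\PSH(X,\omega)$ we write $u\preccurlyeq v$ if $u\leq v+C$ for some constant $C$. We use the following classical facts \cite{GZ17}. The set $\{u\in\PSH(X,\omega):\sup_{X}u=0\}$ is compact in $L^{1}$. Every $\omega$-psh function is quasi-continuous, and is a decreasing limit of elements of $\Hk$ \cite{BK07}. An increasing sequence of $\omega$-psh functions which is uniformly bounded above converges to an $\omega$-psh function outside a pluripolar set. Monotone convergence in $\PSH(X,\omega)$ implies convergence in capacity.

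Products of the currents $\omega_{u}:=\omega+dd^{c}u$ are taken in the non-pluripolar sense \cite{BEGZ10}. We set $\MA(u):=\omega_{u}^{n}$ and $V_{u}:=\int_{X}\MA(u)$. These measures do not charge pluripolar sets, and they are local: $\MA(\max(u,v))=\MA(u)$ on $\{u>v\}$.

By an \emph{obstacle} we mean an upper semicontinuous, quasi-continuous function $f:X\to[-\infty,+\infty)$. Obstacles include constants and $\omega$-psh functions, and are stable under $\max$, $\min$ and convex combinations. We denote by $P_{\omega}(f)$ the largest $\omega$-psh function below $f$, or $-\infty$ if there is none.

\begin{thm}\label{thm:basic}
Let $u,v,u_{k}\in\PSH(X,\omega)$.
\begin{itemize}
\item[i)] \emph{(\cite[Theorem 1.2]{WN19})} If $u\preccurlyeq v$ then $V_{u}\leq V_{v}$.
\item[ii)] \emph{(\cite[Theorem 2.6]{DDL23})} If $u_{k}\to u$ in capacity then $V_{u}\leq\liminf V_{u_{k}}$. If moreover $V_{u_{k}}\to V_{u}$, then $\chi_{k}\MA(u_{k})\to\chi\MA(u)$ weakly whenever $\chi_{k},\chi\geq0$ are uniformly bounded, quasi-continuous, and $\chi_{k}\to\chi$ in capacity.
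\item[iii)] \emph{(\cite[Theorem 2.7]{DDL23})} If $f$ is an obstacle and $P_{\omega}(f)\not\equiv-\infty$, then $\MA(P_{\omega}(f))$ is carried by $\{P_{\omega}(f)=f\}$.
\item[iv)] \emph{(Domination principle, \cite[Proposition 3.11]{DDL18a})} If $u\leq v$, $V_{u}=V_{v}>0$, and $u=v$ almost everywhere for $\MA(u)$, then $u=v$.
\end{itemize}
\end{thm}

We also need the well-known inequality
\begin{equation}\label{eq:contact}
\one_{\{u=v\}}\MA(u)\leq\MA(v)\qquad\text{if }u\leq v.
\end{equation}
To see it, note that the left side is at most $\MA(\max(u+\eps,v))$ by locality. Since $v\leq\max(u+\eps,v)\leq v+\eps$, these measures tend to $\MA(v)$ as $\eps\to0$, by (i) and (ii).

\subsection{Envelopes with prescribed singularities.}
An $\omega$-psh function $\psi\leq0$ is a \emph{model type envelope} if every $\omega$-psh function $w\leq0$ with $w\preccurlyeq\psi$ satisfies $w\leq\psi$. In that case $\sup_{X}\psi=0$, and $w\leq\psi+\sup_{X}w$ for all $w\preccurlyeq\psi$. So $\leq$ and $\preccurlyeq$ agree on $\M$, and $0$ is the largest element of $\M$.

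For $\psi\in\M$ and an obstacle $f$, the function
$$
P_{\psi}f:=P_{\omega}\big(\min(\psi+C,f)\big),\qquad C>\sup_{X}f,
$$
is therefore the largest $\omega$-psh function $w\preccurlyeq\psi$ below $f$, or $-\infty$. In particular it does not depend on $C$. It is the envelope of \cite{RWN14}, written $P_{\omega}[\psi](f)$ in \cite{Tru22}. By maximality, $P_{\psi}f_{j}\searrow P_{\psi}f$ if $f_{j}\searrow f$, and
\begin{equation}\label{eq:P}
P_{\omega}(P_{\psi}f,P_{\psi}g)=P_{\psi}\min(f,g),\qquad P_{\psi'}P_{\psi}f=P_{\psi'}f\quad\text{if }\psi'\leq\psi.
\end{equation}
If $f$ is bounded then $\psi+\inf_{X}f\leq P_{\psi}f\leq\psi+\sup_{X}f$, so $\MA(P_{\psi}f)$ has mass $V_{\psi}$. The next lemma should be compared with \cite[Theorem 3.8]{DDL18a}, which treats one $\omega$-psh obstacle.

\begin{lem}\label{lem:measures}
Let $\psi'\leq\psi$ be in $\M$ and let $f'\leq f$ be bounded obstacles. Then $\MA(P_{\psi}f)$ is carried by $\{P_{\psi}f=f\}$, and
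$$
\one_{\{f'=f\}}\,\MA(P_{\psi'}f')\leq\MA(P_{\psi}f).
$$
\end{lem}
\begin{proof}
The first claim is Theorem \ref{thm:basic}(iii), because $P_{\psi}f<\psi+C$ outside the pluripolar set $\{\psi=-\infty\}$. Hence the measure on the left is carried by $\{P_{\psi'}f'=f\}$. Since $P_{\psi'}f'\leq P_{\psi}f\leq f$, the two envelopes agree on this set, and \eqref{eq:contact} applies.
\end{proof}

Next we check that the mass is a coordinate on $\Ab$. This is known (\cite[Lemma 2.6]{Tru22}, \cite{Tru23}; compare also \cite[\S4]{DDL21}).

\begin{lem}\label{lem:closure}
If $\A\subset\M^{+}$ is totally ordered, then $\Ab$ is a compact totally ordered subset of $\M$, and $\psi\mapsto V_{\psi}$ is a homeomorphism of $\Ab$ onto its image.
\end{lem}
\begin{proof}
The set $\Ab$ is compact because its elements have supremum $0$, and totally ordered because $\leq$ is a closed relation. Let $\psi_{k}\in\A$ converge monotonically to $\psi\in\Ab$, and put $u_{k}:=\max(\psi_{k},-1)$, $u:=\max(\psi,-1)$. Since $\psi_{k}=P_{\psi_{k}}0$, the measure $\MA(\psi_{k})$ is carried by $\{\psi_{k}=0\}$, where it agrees with $\MA(u_{k})$. Thus $V_{\psi_{k}}\leq\int_{X}e^{mu_{k}}\MA(u_{k})$ for every $m>0$. Letting $k\to\infty$ and then $m\to\infty$, Theorem \ref{thm:basic}(ii) gives
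$$
\limsup V_{\psi_{k}}\leq\int_{\{u=0\}}\MA(u)=\int_{\{\psi=0\}}\MA(\psi)\leq V_{\psi}\leq\liminf V_{\psi_{k}}.
$$
So $V_{\psi_{k}}\to V_{\psi}$, and $\MA(\psi)$ is carried by $\{\psi=0\}$. Every sequence in the dense subset $\A$ has a monotone subsequence, so the mass is continuous on $\Ab$.

Suppose $V_{\psi}>0$. By the domination principle, any $\omega$-psh $v$ with $\psi\leq v\leq0$ and $V_{v}=V_{\psi}$ equals $\psi$. Taking $v=\max(w,\psi)$, where $w\leq0$ and $w\preccurlyeq\psi$, shows that $\psi\in\M$. Taking $v\in\Ab$ shows that the mass is injective where it is positive.

Suppose $V_{\psi}=0$. Then $\psi$ lies below every element of $\A$, so it is the least element of $\Ab$. Any $w\leq0$ with $w\preccurlyeq\psi$ lies below every $\psi_{k}$, hence below $\psi$, and again $\psi\in\M$. Altogether the mass is a continuous injection on the compact set $\Ab$.
\end{proof}

\subsection{The relative energy of an envelope.}
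Let $\psi\in\M^{+}$. If $u$ is $\omega$-psh and $u=\psi+O(1)$, one sets
$$
E_{\psi}(u):=\frac{1}{n+1}\sum_{j=0}^{n}\int_{X}(u-\psi)\,\omega_{u}^{j}\wedge\omega_{\psi}^{n-j}.
$$
For general $u\preccurlyeq\psi$ one sets $E_{\psi}(u):=\lim_{j}E_{\psi}(\max(u,\psi-j))$, and $E_{\psi}(-\infty):=-\infty$. The class $\E(X,\omega,\psi)$ consists of the $u\preccurlyeq\psi$ with $E_{\psi}(u)>-\infty$, and $\E(X,\omega)=\E(X,\omega,0)$. The following properties were proved in \cite[\S4.2]{DDL18a} when $\psi$ has small unbounded locus; for the general case see \cite[Chapter 5]{DDL23}.

\begin{thm}\label{thm:energy}
The functional $E_{\psi}$ is non-decreasing and continuous along decreasing sequences, and $V_{u}=V_{\psi}$ for $u\in\E(X,\omega,\psi)$. If $u,v=\psi+O(1)$ then
\begin{equation}\label{eq:cocycle}
E_{\psi}(v)-E_{\psi}(u)=\frac{1}{n+1}\sum_{j=0}^{n}\int_{X}(v-u)\,\omega_{u}^{j}\wedge\omega_{v}^{n-j}\leq\int_{X}(v-u)\MA(u).
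\end{equation}
\end{thm}

The usual truncation argument, as in \cite[Proposition 2.2]{DDL18b}, extends the part of \eqref{eq:cocycle} that we need.

\begin{lem}\label{lem:twosided}
If $u\leq v$ belong to $\E(X,\omega,\psi)$, then
$$
\frac{1}{n+1}\int_{X}(v-u)\MA(u)\leq E_{\psi}(v)-E_{\psi}(u)\leq\int_{X}(v-u)\MA(u).
$$
\end{lem}
\begin{proof}
By \eqref{eq:cocycle}, both inequalities hold for $u_{j}:=\max(u,\psi-j)$ and $v_{j}:=\max(v,\psi-j)$. Choose $C\geq0$ with $v\leq\psi+C$, and let $Z_{j}:=\{u\leq\psi-j\}$. The measures $\MA(u_{j})$ and $\MA(u)$ agree off $Z_{j}$ and have the same total mass, so they give $Z_{j}$ the same mass. Since $0\leq v_{j}-u_{j}\leq C+j$,
$$
0\leq\int_{X}(v_{j}-u_{j})\MA(u_{j})-\int_{X\setminus Z_{j}}(v-u)\MA(u)\leq\int_{Z_{j}}(\psi+C-u)\MA(u).
$$
As $j\to\infty$, the lower bound gives the first inequality of the lemma. Applied to the pair $u\leq\psi+C$, that inequality shows that $\psi+C-u$ is $\MA(u)$-integrable. So the upper bound tends to $0$, which gives the second inequality.
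\end{proof}

For an obstacle $f$ we put
$$
F_{\psi}(f):=E_{\psi}(P_{\psi}f)\in[-\infty,+\infty).
$$
This functional is non-decreasing, is continuous along decreasing sequences, and equals $E_{\psi}$ on $\E(X,\omega,\psi)$. For $\psi\in\M\setminus\M^{+}$ we put $F_{\psi}:=0$. The next formula is a version of the Berman--Boucksom differentiability theorem \cite{BB10}, proved by the concavity argument of Lu and Nguyen \cite{LN15}. In integrated form it needs no convergence of measures.

\begin{lem}\label{lem:variation}
Let $\psi\in\M$, let $f_{0},f_{1}$ be bounded obstacles, and let $f_{t}:=(1-t)f_{0}+tf_{1}$. Then
$$
F_{\psi}(f_{1})-F_{\psi}(f_{0})=\int_{0}^{1}\!\int_{X}(f_{1}-f_{0})\MA(P_{\psi}f_{t})\,dt.
$$
\end{lem}
\begin{proof}
Both sides vanish if $V_{\psi}=0$. Otherwise let $m(t)$ be the inner integral. We have $P_{\psi}f_{t}\leq f_{t}$, while $P_{\psi}f_{s}=f_{s}$ almost everywhere for $\MA(P_{\psi}f_{s})$. So \eqref{eq:cocycle} gives $F_{\psi}(f_{t})-F_{\psi}(f_{s})\leq(t-s)m(s)$ for all $s,t\in[0,1]$. Exchanging $s$ and $t$,
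$$
(t-s)m(t)\leq F_{\psi}(f_{t})-F_{\psi}(f_{s})\leq(t-s)m(s).
$$
Thus $m$ is non-increasing, and $F_{\psi}(f_{1})-F_{\psi}(f_{0})$ lies between its lower and upper Riemann sums.
\end{proof}

\section{A fixed singularity type: proof of Theorem \ref{thmA}.}\label{sec:A}
In this section $\psi\in\M^{+}$ is fixed, and we write $E,F$ for $E_{\psi},F_{\psi}$. For $u,v\in\E(X,\omega,\psi)$,
$$
d(u,v)=F(u)+F(v)-2F(\min(u,v))\geq|E(u)-E(v)|,
$$
with equality if $u\leq v$.

\subsection{The triangle inequality.}
For finite energy potentials, the following inequality is the key step in \cite[\S3.1]{DDL18b} and \cite[Proposition 3.3]{Tru22}. We prove it for all obstacles, so that it also yields the finiteness of $d$.

\begin{prop}\label{prop:super}
If $f,g,h$ are obstacles with $f\leq h$ and $g\leq h$, then
$$
F(f)+F(g)\leq F(\min(f,g))+F(h).
$$
\end{prop}
\begin{proof}
We may assume $h=\max(f,g)$. Applying $\max(\cdot,-j)$ and letting $j\to\infty$, we may also assume that $f,g$ are bounded. Let $f_{t}$ be the segment from $f$ to $h$, and $f'_{t}$ the segment from $\min(f,g)$ to $g$. Both have velocity $(g-f)^{+}$. Moreover $f'_{t}\leq f_{t}$, with equality wherever this velocity is positive. Lemmas \ref{lem:measures} and \ref{lem:variation} give $F(g)-F(\min(f,g))\leq F(h)-F(f)$.
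\end{proof}

\begin{thm}
The function $d$ is a distance on $\E(X,\omega,\psi)$.
\end{thm}
\begin{proof}
Let $u,v,w\in\E(X,\omega,\psi)$. Proposition \ref{prop:super} with $f=u$, $g=v$ and $h$ a large constant shows that $P_{\omega}(u,v)\in\E(X,\omega,\psi)$. So $d$ is finite, and it is clearly symmetric. With $f=\min(u,w)$, $g=\min(v,w)$ and $h=w$, the proposition and the monotonicity of $F$ give
$$
F(\min(u,w))+F(\min(v,w))\leq F(\min(u,v))+F(w),
$$
which is the inequality $d(u,v)\leq d(u,w)+d(w,v)$. If $d(u,v)=0$, then $u$, $v$ and $P_{\omega}(u,v)$ have the same energy. Lemma \ref{lem:twosided} and the domination principle then give $u=P_{\omega}(u,v)=v$.
\end{proof}

\subsection{Completeness.}
\begin{thm}
The distance $d$ on $\E(X,\omega,\psi)$ is complete.
\end{thm}
\begin{proof}
It suffices to find a limit for a sequence $(u_{j})_{j\geq1}$ with $d(u_{j},u_{j+1})\leq2^{-j}$. Put $f_{j,k}:=\min(u_{j},\dots,u_{k})$. Both $f_{j,k}$ and $\min(u_{k},u_{k+1})$ lie below $u_{k}$, so Proposition \ref{prop:super} gives
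$$
F(f_{j,k+1})\geq F(f_{j,k})-\big[F(u_{k})-F(\min(u_{k},u_{k+1}))\big]\geq F(f_{j,k})-2^{-k}.
$$
Hence the decreasing limit $v_{j}:=\lim_{k}P_{\psi}f_{j,k}\leq u_{j}$ belongs to $\E(X,\omega,\psi)$, and $d(u_{j},v_{j})\leq2^{1-j}$. The $v_{j}$ increase pointwise to a function $\tilde v$, and $E(v_{j})$ increases to some $L\leq\sup_{j}E(u_{j})<+\infty$. Apply the first inequality of Lemma \ref{lem:twosided} to $v_{j}\leq v_{k}$ and let $k\to\infty$. By monotone convergence,
\begin{equation}\label{eq:tail}
\int_{X}(\tilde v-v_{j})\MA(v_{j})\leq(n+1)\big(L-E(v_{j})\big).
\end{equation}
In particular $\{\tilde v<+\infty\}$ carries the non-zero measure $\MA(v_{1})$, so it is not pluripolar. It follows that $M_{k}:=\sup_{X}v_{k}$ is bounded. Indeed, if $M_{k_{l}}\geq2^{l}$ for all $l\geq1$, the $\omega$-psh function $\sum_{l}2^{-l}(v_{k_{l}}-M_{k_{l}})$ would equal $-\infty$ on that set.

Thus $\tilde v$ agrees outside a pluripolar set with an $\omega$-psh function $v$. As $v_{j}\leq v\leq\psi+\sup_{k}M_{k}$, we have $v\in\E(X,\omega,\psi)$. The second inequality of Lemma \ref{lem:twosided} and \eqref{eq:tail} give $d(v_{j},v)\leq(n+1)(L-E(v_{j}))\to0$. Hence $d(u_{j},v)\to0$.
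\end{proof}

\begin{rem}
This proof of Theorem \ref{thmA} does not use the positivity of $\omega$. It applies unchanged in a big class, where Theorems \ref{thm:basic} and \ref{thm:energy} also hold.
\end{rem}

\section{Varying singularity types: proof of Theorem \ref{thmB}.}\label{sec:B}
Fix a totally ordered set $\A\subset\M^{+}$. By Lemma \ref{lem:closure}, $\Ab$ is a compact metric space for the distance $|V_{\psi}-V_{\psi'}|$, and $\A$ is dense in it.

\subsection{Contraction, with a bound on the loss.}
For $\psi\in\M$, and $a,b\in\PSH(X,\omega)$ with $F_{\psi}(a),F_{\psi}(b)$ finite, put
$$
d_{\psi}(a,b):=F_{\psi}(a)+F_{\psi}(b)-2F_{\psi}(\min(a,b)).
$$
By \eqref{eq:P}, $d_{\psi}(a,b)=d(P_{\psi}a,P_{\psi}b)$. This remains true when $V_{\psi}=0$, if we read $P_{\psi}a$ as the single point of $\E(X,\omega,\psi)$.

\begin{prop}\label{prop:contraction}
Let $\psi'\leq\psi$ be in $\M$, and let $a,b$ be as above. Then $F_{\psi'}(a),F_{\psi'}(b)$ are finite and $d_{\psi'}(a,b)\leq d_{\psi}(a,b)$. If $a,b$ are bounded, then
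$$
d_{\psi}(a,b)-d_{\psi'}(a,b)\leq2(V_{\psi}-V_{\psi'})\sup_{X}|a-b|.
$$
\end{prop}
\begin{proof}
By Lemma \ref{lem:measures}, for every bounded obstacle $f$ the measure $\MA(P_{\psi}f)-\MA(P_{\psi'}f)$ is positive, and its mass is $V_{\psi}-V_{\psi'}$. For bounded obstacles $f\leq g$, Lemma \ref{lem:variation} therefore gives
$$
0\leq\big[F_{\psi}(g)-F_{\psi}(f)\big]-\big[F_{\psi'}(g)-F_{\psi'}(f)\big]\leq(V_{\psi}-V_{\psi'})\sup_{X}(g-f).
$$
Taking $g=\max(a,0)$, $f=\max(a,-j)$ and letting $j\to\infty$ shows that $F_{\psi'}(a)$ is finite, and likewise for $b$. If $a,b$ are bounded, take $f=\min(a,b)$ and add the cases $g=a$ and $g=b$ to get both inequalities. For general $a,b$, apply $d_{\psi'}\leq d_{\psi}$ to $\max(a,-j),\max(b,-j)$ and let $j\to\infty$.
\end{proof}

Comparing $\psi$ with $0$, we see that $P_{\psi}:\E(X,\omega)\to\E(X,\omega,\psi)$ is well defined and $1$-Lipschitz. Moreover $P_{\psi}(\Hk)$ is dense in $\E(X,\omega,\psi)$. Indeed, if $\psi\in\M^{+}$ and $\varphi_{j}\in\Hk$ decrease to $u\in\E(X,\omega,\psi)$, then $d(P_{\psi}\varphi_{j},u)=F_{\psi}(\varphi_{j})-F_{\psi}(u)\to0$.

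\subsection{Chains and the distance $d_{\A}$.}
For $\varphi\in\E(X,\omega)$, let $H(\varphi):=V_{0}^{-1}\int_{X}\rho\log\rho\;\omega^{n}$ if $\MA(\varphi)=\rho\,\omega^{n}$, and $H(\varphi):=+\infty$ if there is no such density. For $C\geq0$ put
$$
\K_{C}:=\big\{\varphi\in\E(X,\omega):|\sup_{X}\varphi|\leq C,\ H(\varphi)\leq C\big\},\qquad\K:=\bigcup_{C\geq0}\K_{C}\supset\Hk.
$$

\begin{thm}[{\cite[Theorem 2.17]{BBEGZ19}, \cite{Dar15}}]\label{thm:entropy}
Each $\K_{C}$ is compact in $(\E(X,\omega),d)$.
\end{thm}

For $\psi,\psi'\in\Ab$ consider the following quantity, which is non-decreasing in $C$:
$$
\Delta_{C}(\psi,\psi'):=\sup_{a,b\in\K_{C}}\big|d_{\psi}(a,b)-d_{\psi'}(a,b)\big|.
$$

\begin{lem}\label{lem:Delta}
For fixed $C$, the number $\Delta_{C}(\psi,\psi')$ is finite and tends to $0$ uniformly as $|V_{\psi}-V_{\psi'}|\to0$.
\end{lem}
\begin{proof}
Cover $\K_{C}$ by finitely many $\eps$-balls with centres in $\Hk$, and let $M$ bound the sup norms of the centres. Moving $a,b$ to the centres of their balls changes each of $d_{\psi}(a,b)$ and $d_{\psi'}(a,b)$ by at most $2\eps$. So Proposition \ref{prop:contraction} gives $\Delta_{C}(\psi,\psi')\leq4\eps+4M|V_{\psi}-V_{\psi'}|$.
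\end{proof}

Let $Y_{\A}:=\bigsqcup_{\psi\in\A}P_{\psi}(\K)$. We call $\psi$ the \emph{level} of $u\in P_{\psi}(\K)$; it is determined by $V_{u}=V_{\psi}$. The fibre $\{\varphi\in\E(X,\omega):P_{\psi}\varphi=u\}$ is closed, and $\K_{C}=\bigcap_{C'>C}\K_{C'}$. By compactness there is a least $C$ for which the fibre meets $\K_{C}$. We denote it by $c(u)$, and call any $\varphi\in\K_{c(u)}$ with $P_{\psi}\varphi=u$ a \emph{minimal lift} of $u$.

\begin{defn}[{\cite[\S4.2]{Tru22}}]\label{defn:dA}
For $u,v\in Y_{\A}$ of respective levels $\psi\geq\psi'$, put
$$
\tilde d_{\A}(u,v)=\tilde d_{\A}(v,u):=d(P_{\psi'}u,v)+\Delta_{\max(c(u),c(v))}(\psi,\psi')+V_{\psi}-V_{\psi'}.
$$
A \emph{chain} is a sequence $w_{0},w_{1},\dots$ in $Y_{\A}$, and its \emph{length} is $\sum_{i}\tilde d_{\A}(w_{i},w_{i+1})$. We define $d_{\A}(u,v)$ as the infimum of the lengths of finite chains from $u$ to $v$.
\end{defn}

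In \cite[Definition 4.13]{Tru22} the middle term is written as the supremum of $d(p,q)-d(P_{\psi'}p,P_{\psi'}q)$ over $p,q\in P_{\psi}(\K_{\max(c(u),c(v))})$. This is the same number, by \eqref{eq:P} and Proposition \ref{prop:contraction}.

\begin{lem}\label{lem:chain}
Let $w_{0},\dots,w_{m}$ be a chain of length $\ell$, with levels $\psi_{0},\dots,\psi_{m}$, such that $c(w_{0})\leq c(w_{i})$ for all $i$. If $\varphi$ is a minimal lift of $w_{0}$, then $d(w_{m},P_{\psi_{m}}\varphi)\leq\ell$.
\end{lem}
\begin{proof}
Let $u,v$ be two consecutive vertices, named so that their levels satisfy $\psi\geq\psi'$. Let $a$ be a minimal lift of $u$ and let $C:=\max(c(u),c(v))$. Both $a$ and $\varphi$ lie in $\K_{C}$. So $d(u,P_{\psi}\varphi)=d_{\psi}(a,\varphi)$ differs from $d(P_{\psi'}u,P_{\psi'}\varphi)=d_{\psi'}(a,\varphi)$ by at most $\Delta_{C}(\psi,\psi')$. By the triangle inequality at level $\psi'$,
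$$
\big|d(u,P_{\psi}\varphi)-d(v,P_{\psi'}\varphi)\big|\leq\Delta_{C}(\psi,\psi')+d(P_{\psi'}u,v)\leq\tilde d_{\A}(u,v).
$$
Now sum along the chain, starting from $d(w_{0},P_{\psi_{0}}\varphi)=0$.
\end{proof}

\subsection{The completion of $(Y_{\A},d_{\A})$.}
We prove Theorem \ref{thmB} in the following precise form.

\begin{thmBagain}
The function $d_{\A}$ is a distance on $Y_{\A}$. Its completion $\widehat Y$ is the disjoint union of the images of isometric embeddings
$$
\iota_{\psi}:\big(\E(X,\omega,\psi),d\big)\longrightarrow\widehat Y,\qquad\psi\in\Ab,
$$
determined by $\iota_{\psi}(P_{\psi}\varphi)=\lim_{k}P_{\psi_{k}}\varphi$ for all $\varphi\in\K$ and all sequences $\psi_{k}\in\A$ tending to $\psi$.
\end{thmBagain}
\begin{proof}
\textbf{Step 1: $d_{\A}$ is a distance extending $d$.}
Let $u,v\in Y_{\A}$ have the same level $\psi$, and take a finite chain of length $\ell$ joining them. Cut it at a vertex where $c$ is least, and let $\varphi$ be a minimal lift of that vertex. Lemma \ref{lem:chain}, applied to the two pieces, gives
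$$
\ell\geq d(u,P_{\psi}\varphi)+d(v,P_{\psi}\varphi)\geq d(u,v)=\tilde d_{\A}(u,v).
$$
So $d_{\A}=d$ on each level. For arbitrary $u,v$ we have $d_{\A}(u,v)\geq|V_{u}-V_{v}|$, which is positive if the levels differ. Symmetry and the triangle inequality hold by construction. Note also that the mass extends to a $1$-Lipschitz function $V$ on $\widehat Y$, with values in the compact set $\{V_{\psi}:\psi\in\Ab\}$.

\smallskip\noindent
\textbf{Step 2: the embeddings.}
For $\varphi\in\K_{C}$ and $\psi,\psi'\in\A$, Definition \ref{defn:dA} and \eqref{eq:P} give
$$
d_{\A}(P_{\psi}\varphi,P_{\psi'}\varphi)\leq\Delta_{C}(\psi,\psi')+|V_{\psi}-V_{\psi'}|.
$$
By Lemma \ref{lem:Delta} the map $\psi\mapsto P_{\psi}\varphi$ is uniformly continuous on $\A$, so it extends to a continuous map $\sigma_{\varphi}:\Ab\to\widehat Y$. For $a,b\in\K$, the identities
$$
d_{\A}\big(\sigma_{a}(\psi),\sigma_{b}(\psi)\big)=d_{\psi}(a,b),\qquad V\big(\sigma_{a}(\psi)\big)=V_{\psi}
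$$
hold on $\A$ by Step 1. All terms are continuous in $\psi$, again by Lemma \ref{lem:Delta}, so they hold on $\Ab$. Hence $P_{\psi}a\mapsto\sigma_{a}(\psi)$ is well defined and isometric on the dense subset $P_{\psi}(\K)$ of $\E(X,\omega,\psi)$. It extends to an isometric embedding $\iota_{\psi}$, whose image is closed by Theorem \ref{thmA}. Since $V=V_{\psi}$ on this image, the images are pairwise disjoint.

\smallskip\noindent
\textbf{Step 3: the images cover $\widehat Y$.}
Let $x\in\widehat Y$, let $\psi\in\Ab$ be given by $V_{\psi}=V(x)$, and fix $\eps>0$. For $k\geq1$ choose $x_{k}\in Y_{\A}$ with $d_{\A}(x_{k},x)<2^{-k-1}\eps$, and join $x_{k}$ to $x_{k+1}$ by a chain of length less than $2^{-k}\eps$. Concatenating, we get an infinite chain $(w_{i})$ of length at most $\eps$. It is a Cauchy sequence, so $w_{i}\to x$, and its levels $\psi_{i}$ tend to $\psi$. We claim that some $\varphi\in\K$ satisfies
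\begin{equation}\label{eq:claim}
d(w_{i},P_{\psi_{i}}\varphi)\leq\eps\qquad\text{for infinitely many }i.
\end{equation}
If $c(w_{i})\to+\infty$, then $c(w_{i})$ attains its minimum at some index $i_{0}$, and Lemma \ref{lem:chain} gives \eqref{eq:claim} for a minimal lift $\varphi$ of $w_{i_{0}}$. Otherwise, infinitely many $w_{i}$ have minimal lifts $\varphi_{i}$ in one compact set $\K_{C}$. Any cluster point $\varphi$ of these lifts satisfies \eqref{eq:claim}, because $d(w_{i},P_{\psi_{i}}\varphi)\leq d(\varphi_{i},\varphi)$.

Letting $i\to\infty$ in \eqref{eq:claim} gives $d_{\A}(x,\sigma_{\varphi}(\psi))\leq\eps$. As $\eps$ is arbitrary and the image of $\iota_{\psi}$ is closed, $x$ belongs to that image.
\end{proof}

\end{document}
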